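\documentclass{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\isk}{\mathrm{ISK}_4}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}

\title{\bf Three-coloring \{diamond, prism\}-free graphs with no induced subdivision of $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\isk$ is an induced subdivision of $K_4$. Liu, Sun and Wang showed that three colors suffice for $\{\isk,\text{diamond},\text{bowtie}\}$-free graphs, and Cui and Lan showed that four suffice when bowties are allowed. The familiar $\isk$-free graphs that need a fourth color are odd wheels, which contain diamonds, and line graphs, which contain prisms. We show that these are far from the only obstructions: deciding $3$-colorability is NP-complete for $\{\isk,\text{diamond},\text{prism},K_{3,3}\}$-free graphs. The problem can be solved in time $2^{O(\sqrt n)}$, and this is optimal under the Exponential Time Hypothesis. The same method gives $\isk$-free graphs of any prescribed girth with treewidth $\Omega(\sqrt n)$, which is best possible, and shows that the feedback vertex set problem is NP-complete for $\isk$-free graphs of any prescribed girth.

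\smallskip
\noindent{\bf Keywords:} Chromatic number; Induced subdivision; $\isk$-free; Treewidth; NP-completeness

\smallskip
\noindent{\bf AMS Subject Classification:} 05C15, 05C75, 05C85, 68Q17
\end{abstract}

\section{Introduction}

We work with finite simple graphs unless stated otherwise. A graph $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and is \emph{$H$-free} otherwise. It is \emph{$\mathcal F$-free} if it contains no member of the family $\mathcal F$. We write $\chi(G)$ for the chromatic number. A \emph{hole} is an induced cycle of length at least four, and a \emph{wheel} is a hole together with a vertex having at least three neighbors on it. The \emph{diamond} consists of two triangles with a common edge, and the \emph{bowtie} of two triangles with exactly one common vertex and no further edges. A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no further edges.

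Scott \cite{Scott} conjectured that, for graphs with no induced subdivision of a fixed graph $H$, the chromatic number is bounded by a function of the clique number. This fails in general \cite{Pawlik}, but it holds for $H=K_4$ \cite{LMT}. A subdivision of $K_4$ is called an $\isk$. L\'ev\^eque, Maffray and Trotignon described the $\isk$-free graphs that contain $K_{3,3}$ or a prism. We quote their result only as background, and refer to \cite{LMT} for rich squares and proper $2$-cutsets.

\begin{theorem}[L\'ev\^eque et al.\ \cite{LMT}]\label{thm:LMT}
Let $G$ be an $\isk$-free graph containing $K_{3,3}$ or a prism. Then $G$ is complete bipartite, complete tripartite, a rich square, or the line graph of a graph of maximum degree at most three, or $G$ has a clique cutset or a proper $2$-cutset.
\end{theorem}

The part that is not understood is therefore the class
\[
\C=\text{the class of }\{\isk,\text{prism},K_{3,3}\}\text{-free graphs}.
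\]
For these graphs \cite{LMT} provides only star and double star cutsets, and asks for a stronger decomposition theorem. The same paper poses the following conjecture.

\begin{conjecture}[L\'ev\^eque et al.\ \cite{LMT}]
If $G$ is $\isk$-free, then $\chi(G)\le4$.
\end{conjecture}

Le \cite{Le} proved the bound $24$, and Chen et al.\ \cite{Chen20} the bound $8$. A second line of work asks when three colors are enough. Chen et al.\ \cite{Chen21} raised this question for $\{\text{diamond},\text{bowtie}\}$-free graphs, and it was answered in \cite{LSW}.

\begin{theorem}\label{thm:known}
An $\isk$-free graph is $3$-colorable if it is
\begin{itemize}
\item[(i)] wheel-free (L\'ev\^eque et al.\ \cite{LMT}),
\item[(ii)] triangle-free (Chudnovsky et al.\ \cite{CLSSTV}), or
\item[(iii)] $\{\text{diamond},\text{bowtie}\}$-free (Liu et al.\ \cite{LSW}).
\end{itemize}
\end{theorem}

\begin{theorem}[Cui and Lan \cite{CL}]
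Every $\{\isk,\text{diamond}\}$-free graph is $4$-colorable, and some such graph is not $3$-colorable.
\end{theorem}

Two sources of $4$-chromatic $\isk$-free graphs are well known. The first is the odd wheels, in which a vertex is complete to an odd hole. These contain diamonds. The second is the line graphs of cubic graphs that are not $3$-edge-colorable, such as the Petersen graph. These make $3$-coloring NP-complete for $\isk$-free graphs \cite{Holyer}, but they belong to the prism case of Theorem~\ref{thm:LMT}. In view of Theorem~\ref{thm:known}, it is natural to ask whether anything remains once both sources are removed.

\begin{problem}\label{prob}
Is every diamond-free graph in $\C$ $3$-colorable? If not, can the $3$-colorable ones be recognized efficiently?
\end{problem}

Our main result answers both questions in the negative, the second unless $\mathrm P=\mathrm{NP}$. We abbreviate the Exponential Time Hypothesis to ETH.

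\begin{theorem}\label{thm:main}
Deciding $3$-colorability is NP-complete for $\{\isk,\text{diamond},\text{prism},K_{3,3}\}$-free graphs. Under ETH, it cannot be done in time $2^{o(\sqrt n)}$ for $n$-vertex graphs of this class.
\end{theorem}

\begin{theorem}\label{thm:example}
There is an $\{\isk,\text{diamond},\text{prism},K_{3,3}\}$-free graph with $36$ vertices and chromatic number four.
\end{theorem}

It follows that, among the configurations appearing above, Theorem~\ref{thm:known} lists all combinations that force $3$-colorability.

\begin{corollary}\label{cor:all}
Let $\mathcal F\subseteq\{\text{triangle},\text{wheel},\text{diamond},\text{bowtie},\text{prism},K_{3,3}\}$. All $\isk$-free $\mathcal F$-free graphs are $3$-colorable if and only if $\mathcal F$ includes the triangle, or the wheel, or both the diamond and the bowtie.
\end{corollary}

The method also limits what a decomposition theorem can achieve, even when there are no short cycles at all.

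\begin{theorem}\label{thm:girth}
Fix $g\ge5$.
\begin{itemize}
\item[(i)] There are arbitrarily large graphs in $\C$ with girth at least $g$ and treewidth $\Omega(\sqrt{n/g})$, where $n$ is the number of vertices.
\item[(ii)] Deciding whether a graph has a feedback vertex set of a given size is NP-complete for graphs in $\C$ of girth at least $g$.
\end{itemize}
\end{theorem}

Thus the graphs in Theorem~\ref{thm:known}(ii) and (iii), even without $K_{3,3}$ and prisms, cannot be built by clique-sums from pieces of bounded treewidth. Known theorems combine to show that both square roots above are optimal.

\begin{theorem}\label{thm:upper}
Every $n$-vertex graph in $\C$ has treewidth $O(\sqrt n)$, and its $3$-colorability can be decided in time $2^{O(\sqrt n)}$.
\end{theorem}

Our graphs are modeled on the construction of Pohoata \cite{Pohoata} and Davies \cite{Davies}, in which a family of vertices meets a family of paths in a common order. We let each such vertex meet each passing path twice, and this removes every $\isk$. The closest hardness results are recent. Bonnet and Chang \cite{BC} proved that $3$-coloring and feedback vertex set are NP-complete for graphs that exclude a fixed planar induced minor and a fixed complete bipartite subgraph. Czy\.zewska et al.\ \cite{CMPR} also proved hardness of $3$-coloring for graphs excluding a planar induced minor. The graphs in $\C$ satisfy both restrictions (see Section~\ref{sec:alg}), so Theorems~\ref{thm:main} and~\ref{thm:girth}(ii) strengthen these statements. Our results do not give the structure theorem requested in \cite{LMT}, and they do not settle the complexity of the stable set problem for $\isk$-free graphs raised in \cite{MPT}.

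Section~\ref{sec:pre} fixes notation and reformulates membership in $\C$. Section~\ref{sec:layer} gives a general way to construct graphs in $\C$ and proves Theorem~\ref{thm:girth}. Section~\ref{sec:strand} introduces two coloring gadgets and proves Theorem~\ref{thm:example} and Corollary~\ref{cor:all}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:upper}.

\section{Preliminary}\label{sec:pre}

A graph is \emph{subcubic} if its maximum degree is at most three. It is \emph{series-parallel} if no subgraph, induced or not, is a subdivision of $K_4$. We use the following standard facts. Series-parallel graphs are $3$-colorable. They remain series-parallel under taking subgraphs, subdividing edges, and adding a path between the ends of an edge. Gluing two of them along a vertex or an edge gives a series-parallel graph.

\begin{lemma}[L\'ev\^eque et al.\ {\cite[Lemma 2.2]{LMT}}]\label{lem:LMT}
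An $\isk$-free graph that is not series-parallel contains a prism, a wheel or $K_{3,3}$.
\end{lemma}

An \emph{obstruction} is a subcubic graph that is not series-parallel, although all its proper induced subgraphs are.

\begin{lemma}\label{lem:subcubic}
A graph belongs to $\C$ if and only if it contains no obstruction.
\end{lemma}

\begin{proof}
Every $\isk$, every prism and $K_{3,3}$ is subcubic and not series-parallel, and so contains an obstruction. Conversely, an obstruction contains an $\isk$, a prism, a wheel or $K_{3,3}$ by Lemma~\ref{lem:LMT}, and a subcubic wheel is an $\isk$.
\end{proof}

An \emph{ear} of a graph $H$ is a path of length at least two whose ends are adjacent in $H$ and whose internal vertices have degree two in $H$.

\begin{lemma}\label{lem:ear}
Every obstruction is $2$-connected and has no ear.
\end{lemma}

\begin{proof}
Let $K$ be a subgraph of an obstruction $H$ that is a subdivision of $K_4$. By minimality $K$ spans $H$, so $H$ is $2$-connected. Suppose that $P$ is an ear with ends $u,v$. Every internal vertex of $P$ has degree two in $K$, so $P$ is a subgraph of $K$. Each cycle of $K$ has at least three vertices of degree three in $K$, and hence $uv\notin E(K)$. Replacing $P$ by the edge $uv$ gives a subdivision of $K_4$ in a proper induced subgraph of $H$, a contradiction.
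\end{proof}

\section{Layered graphs}\label{sec:layer}

This section reduces membership in $\C$, for a large family of graphs, to checking that certain simple subgraphs are series-parallel.

\begin{definition}\label{def:layer}
A graph $G$ is \emph{layered} if $V(G)$ is the disjoint union of vertices $y_1,\dots,y_m$, called \emph{hubs}, sets $V_0,\dots,V_m$, called \emph{levels}, and the interiors of some paths, called \emph{bridges}, such that the following hold.
\begin{itemize}
\item[(L1)] All neighbors of $y_i$ lie in $V_{i-1}\cup V_i$.
\item[(L2)] Each bridge belongs to one hub. A bridge of $y_i$ has one end in $V_{i-1}$ and the other in $V_i$. Both ends are adjacent to $y_i$, and its internal vertices, if any, have degree two in $G$. Distinct bridges of $y_i$ are vertex-disjoint.
\item[(L3)] Every edge not incident with a hub lies in a bridge or has both ends in one level.
\end{itemize}
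For $0\le i<j\le m+1$, the \emph{window} $G[i,j]$ is the subgraph induced by $y_i$, $y_j$, the levels $V_i,\dots,V_{j-1}$, and the interiors of the bridges of $y_{i+1},\dots,y_{j-1}$. Here $y_0$ and $y_{m+1}$ are simply omitted.
\end{definition}

The hubs $y_{i+1},\dots,y_{j-1}$ do not belong to $G[i,j]$. In particular, $G[0,m+1]$ is $G$ with all its hubs deleted.

\begin{lemma}\label{lem:window}
If every window of a layered graph $G$ is series-parallel, then $G\in\C$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:subcubic}, $G$ contains an obstruction $H$. Since $H$ has minimum degree at least two, it includes every bridge whose interior it meets.

For $1\le k\le m$, let $A_k$ consist of $V_0,\dots,V_{k-1}$, the hubs $y_1,\dots,y_{k-1}$, and the interiors of their bridges. Let $B_k$ consist of $V_k,\dots,V_m$, the hubs $y_{k+1},\dots,y_m$, and the interiors of their bridges. By (L1)--(L3), every path from $A_k$ to $B_k$ in $G-y_k$ includes a bridge of $y_k$.

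\begin{claim}\label{cl:side}
If $y_k\in V(H)$, then $V(H)\setminus\{y_k\}$ is included in $A_k$ or in $B_k$.
\end{claim}

Suppose first that $H$ includes a bridge $P$ of $y_k$, with ends $u\in A_k$ and $v\in B_k$. The bridges of $y_k$ are disjoint and $y_k$ has degree at most three in $H$. So $P$ is the only bridge of $y_k$ in $H$, and $y_k$ has at most one neighbor in $H$ other than $u$ and $v$. By symmetry, assume that there is no such neighbor in $A_k$. Then $u$ is the only vertex of $V(H)\cap A_k$ with a neighbor in $V(H)\setminus A_k$. Since $H$ is $2$-connected, $V(H)\cap A_k=\{u\}$. Hence $u$ has degree two in $H$, and the edge $y_ku$ followed by $P$ is an ear of $H$. This contradicts Lemma~\ref{lem:ear}.

Thus $H$ includes no bridge of $y_k$. The connected graph $H-y_k$ therefore lies in $A_k\cup B_k$ and has no edge between these two sets. Claim~\ref{cl:side} follows.

\medskip
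At most one hub $y_k$ of $H$ satisfies $V(H)\setminus\{y_k\}\subseteq B_k$, because such a hub has the smallest index among the hubs of $H$. Let $i$ be its index, or let $i=0$ if there is none. In the same way, let $j$ be the index of the hub $y_k$ of $H$ with $V(H)\setminus\{y_k\}\subseteq A_k$, or let $j=m+1$ if there is none. Then $i<j$, and by Claim~\ref{cl:side}, $H$ has no other hub. Hence $H$ is a subgraph of $G[i,j]$, which is series-parallel, a contradiction.
\end{proof}

We can already deal with graphs of large girth.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
We may assume that $g$ is odd. Let $F$ be a loopless multigraph on $y_1,\dots,y_m$. Replace each edge $e=y_ay_b$, where $a<b$, by a path $Q_e$ of length $(2(b-a)-1)g$, and call the resulting graph $F'$. The internal vertices of $Q_e$ whose distance from $y_a$ along $Q_e$ is a multiple of $g$ are its \emph{marks}. For $a<k<b$, join $y_k$ to the two marks at distances $(2(k-a)-1)g$ and $2(k-a)g$ from $y_a$. Call the new graph $G(F)$.

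The added edges form a forest of stars. So every cycle of $G(F)$ uses an edge of some $Q_e$, and hence one of the subpaths of length $g$ into which the marks divide $Q_e$. Thus the girth is at least $g$.

The graph $G(F)$ is layered. The bridges of $y_k$ are the subpaths between two marks joined to $y_k$. The level $V_k$ consists of the parts of the paths $Q_e$ that run from $y_k$ or its bridge to $y_{k+1}$ or its bridge, with the ends of bridges included and the hubs excluded. In a window $G(F)[i,j]$, deleting the hubs leaves disjoint subpaths of the $Q_e$. On each of them, only the first vertex can be adjacent to $y_i$ and only the last to $y_j$. Hence all windows are series-parallel, and $G(F)\in\C$ by Lemma~\ref{lem:window}.

For (i), let $m=t+2$ and let $F$ consist of $t$ parallel edges between $y_1$ and $y_m$. Then $G(F)$ has $O(gt^2)$ vertices. Contracting the interior of each $Q_e$ gives a $K_{t,t}$ subgraph, so the treewidth is at least $t$.

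For (ii), we reduce from vertex cover \cite{Karp}. Let $F$ be a simple graph, and write $\tau$ for the minimum size of a vertex cover. Subdividing an edge twice raises $\tau$ by exactly one, and every $Q_e$ has odd length. Therefore
\[
\tau(F')=\tau(F)+\sum_e \tfrac12\bigl(|E(Q_e)|-1\bigr).
\]
Obtain $G$ from $G(F)$ by adding, for each edge $uv$ of $F'$, a new path $R_{uv}$ of length $g$ from $u$ to $v$. The girth is still at least $g$. An obstruction meeting the interior of $R_{uv}$ would have $R_{uv}$ as an ear, so $G\in\C$ by Lemmas~\ref{lem:subcubic} and~\ref{lem:ear}.

A feedback vertex set of $G$ meets each cycle $R_{uv}+uv$. Replacing each of its vertices in the interior of some $R_{uv}$ by $u$ gives a vertex cover of $F'$ that is no larger. Conversely, let $X$ be a vertex cover of $F'$. No edge of $F'$ survives in $G-X$. Each $R_{uv}$ loses an end, so none of its edges lies on a cycle of $G-X$. The remaining edges join hubs to marks and form a forest. Thus the minimum size of a feedback vertex set of $G$ is $\tau(F')$. Membership in NP is clear.
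\end{proof}

\section{Strands and clamps}\label{sec:strand}

From now on all bridges are single edges, and colorings use the colors $0,1,2$. Fix hubs $y_1,\dots,y_m$. For $1\le k<m$, we call the pair $(y_k,y_{k+1})$ \emph{gap $k$}.

\begin{definition}
Let $1\le i\le j\le m$ and $T\subseteq\{i,\dots,j-1\}$. A \emph{strand on $[i,j]$ with tight set $T$} is a path on new vertices, built as follows (see Figure~\ref{fig:strand}). For $i\le k\le j$, take an edge $u_kv_k$ and join both its ends to $y_k$. For $i\le k<j$, identify $v_k$ with $u_{k+1}$ if $k\in T$, and add the edge $v_ku_{k+1}$ otherwise. Gap $k$ is \emph{tight} for the strand in the first case and \emph{loose} in the second. The \emph{first vertex} of the strand is $u_i$, and its \emph{last vertex} is $v_j$. We put $u_k$ in $V_{k-1}$ and $v_k$ in $V_k$, so that $u_kv_k$ is a bridge of $y_k$.
\end{definition}

\begin{figure}[ht]
\centering
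\begin{tikzpicture}[scale=1.3,v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=below:$u_1$] (a) at (0,0) {};
\node[v,label=below:$v_1$] (b) at (1.2,0) {};
\node[v,label=below:$u_2$] (c) at (2.4,0) {};
\node[v,label=below:{$v_2=u_3$}] (d) at (3.6,0) {};
\node[v,label=below:$v_3$] (e) at (4.8,0) {};
\node[v,label=above:$y_1$] (x) at (0.6,0.9) {};
\node[v,label=above:$y_2$] (y) at (3,0.9) {};
\node[v,label=above:$y_3$] (z) at (4.2,0.9) {};
\draw[thick] (a)--(b)--(c)--(d)--(e);
\draw (a)--(x)--(b) (c)--(y)--(d) (d)--(z)--(e);
\end{tikzpicture}
\caption{A strand on $[1,3]$ for which gap $1$ is loose and gap $2$ is tight.}
\label{fig:strand}
\end{figure}

Suppose that a coloring $c$ gives $y_i,\dots,y_j$ colors in $\{1,2\}$. Gap $k$ is a \emph{switch} if $c(y_k)\ne c(y_{k+1})$. In an extension of $c$ to the strand, one of $u_k,v_k$ has color $0$ and the other has color $3-c(y_k)$. Write $\tL$ in position $k$ if $c(u_k)=0$, and $\tR$ if $c(v_k)=0$. The resulting \emph{word} determines the extension.

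\begin{lemma}\label{lem:word}
A word arises from a proper extension if and only if, for every gap $k$ of the strand, its letters in positions $k$ and $k+1$ are as in the following table.
\begin{center}
\begin{tabular}{l|l|l}
 & gap $k$ is not a switch & gap $k$ is a switch\\ \hline
gap $k$ is loose & $\tL\tL$, $\tR\tR$ & $\tL\tL$, $\tR\tR$, $\tL\tR$\\
gap $k$ is tight & $\tR\tL$, $\tL\tR$ & $\tR\tL$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The only conditions are $c(v_k)\ne c(u_{k+1})$ at loose gaps and $c(v_k)=c(u_{k+1})$ at tight gaps. For $\tL\tL$ and $\tR\tR$, exactly one of the two colors is $0$. For $\tR\tL$, both are $0$. For $\tL\tR$, they are $3-c(y_k)$ and $3-c(y_{k+1})$, which differ exactly when gap $k$ is a switch.
\end{proof}

\begin{definition}
A \emph{clamp at $y_1$} consists of a vertex $w\in V_0$, called its \emph{tip}, an edge $aa'$ in $V_2$, and four strands on $[1,2]$ whose first vertices are joined to $w$. Two of the strands, one with gap $1$ loose and one with gap $1$ tight, have their last vertices joined to $a$. The other two, again one loose and one tight, have their last vertices joined to $a'$. A \emph{clamp at $y_m$} is the mirror image, using $y_m$ and $y_{m-1}$.
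\end{definition}

Apart from the hubs, a clamp has $1+2+2(4+3)=17$ vertices.

\begin{lemma}\label{lem:clamp}
Consider a clamp at $y_1$ with tip $w$. Every proper $3$-coloring $c$ of the clamp and its two hubs satisfies $c(w)=c(y_1)$. Conversely, giving $w,y_1,y_2$ the same color extends to a proper $3$-coloring of the clamp.
\end{lemma}

\begin{proof}
Suppose that $c(w)\ne c(y_1)$. Renaming colors, assume that $c(w)=0$. On each of the four strands, $u_1$ and $y_1$ avoid color $0$, so $c(v_1)=0$. On a tight strand $v_1$ is adjacent to $y_2$, so $c(y_2)\ne0$. By Lemma~\ref{lem:word}, the loose strands have the word $\tR\tR$ and the tight strands have the word $\tR\tL$. Hence each of $a$ and $a'$ has a neighbor of color $0$ and a neighbor of color $3-c(y_2)$. So $c(a)=c(y_2)=c(a')$, a contradiction.

For the converse, give $a$ and $a'$ the two remaining colors. Color each strand alternately with these two colors, starting from its last vertex, so that this vertex differs from its neighbor in $\{a,a'\}$.
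\end{proof}

\begin{lemma}\label{lem:clampwindow}
Let $K$ be a clamp at $y_1$ in a layered graph $G$, with the hubs not counted as part of $K$. Its vertices in a window $G[i,j]$, together with their neighbors among $y_i,y_j$, induce the following graph.
\begin{itemize}
\item[(i)] If $i=0$ and $j\le2$: four internally disjoint paths from $w$ to $y_j$.
\item[(ii)] If $i=1$ and $j=2$: four internally disjoint paths from $y_1$ to $y_2$.
\item[(iii)] If $i\le2$ and $j\ge3$: the edge $aa'$, two paths from $z$ to $a$ and two paths from $z$ to $a'$, all internally disjoint. Here $z=w$ if $i=0$, and $z=y_i$ otherwise.
\item[(iv)] If $i\ge3$: the empty graph.
\end{itemize}
Each of these graphs is series-parallel.
\end{lemma}

\begin{proof}
The list is read off from the definitions. The graphs arise from an edge or a triangle by adding parallel paths and subdividing edges.
\end{proof}

\begin{lemma}\label{lem:diamond}
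Let $G$ be a layered graph whose bridges are edges. Suppose that $G[0,m+1]$ is triangle-free and that, for every $k$, each edge with both ends adjacent to $y_k$ is a bridge of $y_k$. Then $G$ is diamond-free.
\end{lemma}

\begin{proof}
The hubs are pairwise nonadjacent, so every triangle consists of a hub and one of its bridges. The bridges of one hub are disjoint, and no edge is a bridge of two hubs. Hence no two triangles share an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $m=2$ and two disjoint clamps at $y_1$, and join their tips $w$ and $w^*$ by an edge. The resulting graph $G$ is layered and has $2+2\cdot17=36$ vertices. It is diamond-free by Lemma~\ref{lem:diamond}.

We check the windows using Lemma~\ref{lem:clampwindow}. The windows $G[0,1]$ and $G[0,2]$ arise from a triangle by adding parallel paths and subdividing edges. The window $G[1,2]$ consists of parallel paths. Each of $G[0,3]$, $G[1,3]$ and $G[2,3]$ consists of two series-parallel graphs that are joined by a single edge or share a single vertex. So $G\in\C$ by Lemma~\ref{lem:window}.

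By Lemma~\ref{lem:clamp}, a $3$-coloring would give the adjacent vertices $w$ and $w^*$ the color of $y_1$. Thus $\chi(G)\ge4$. Since $G[0,3]$ is series-parallel and $y_1y_2\notin E(G)$, equality holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Sufficiency is Theorem~\ref{thm:known}. Suppose that $\mathcal F$ includes neither the triangle nor the wheel. If it omits the bowtie, use the graph of Theorem~\ref{thm:example}. If it omits the diamond, take a vertex complete to a hole of length five. This graph is $4$-chromatic and bowtie-free. Its subcubic induced subgraphs either lie in the hole or have at most four vertices, and none is $K_4$. So it belongs to $\C$ by Lemma~\ref{lem:subcubic}.
\end{proof}

\section{Main result}\label{sec:main}

We reduce from $3$-SAT. Two clamps and a family of strands will confine all hubs to two colors. A truth assignment is then recorded by the gaps that are switches, and each clause is tested by one strand.

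Let $\varphi$ be a formula with variables $x_1,\dots,x_N$, where $N\ge1$, and $M$ clauses. List the literals as $\lambda_{2h-1}=x_h$ and $\lambda_{2h}=\overline{x_h}$. Put $m=6N+1$. The literal $\lambda_k$ \emph{owns} gaps $3k-2$, $3k-1$ and $3k$, and gap $3k-1$ is its \emph{value gap}. The graph $G_\varphi$ has hubs $y_1,\dots,y_m$, vertices $p\in V_0$ and $q\in V_m$, and the following pairwise disjoint parts.

\begin{itemize}
\item[(G1)] A clamp at $y_1$ whose tip $w$ is joined to $p$, and a clamp at $y_m$ whose tip $w'$ is joined to $q$.
\item[(G2)] For each $j$ with $2\le j\le m$, a strand on $[1,j-1]$ with no tight gap. Its first vertex is joined to $p$ and its last vertex to $y_j$.
\item[(G3)] A strand on $[1,m]$ with tight set $\{m-1\}$. Its first vertex is joined to $p$ and its last vertex to $q$.
\item[(G4)] For each clause $C$, a strand on $[1,m]$ with tight set $\{3k-2,\,3k:\lambda_k\in C\}$. Its first vertex is joined to $p$ and its last vertex to $q$.
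\item[(G5)] For each variable $x_h$, a strand on $[6h-3,6h-1]$ with both gaps tight. Its first vertex is joined to $y_{6h-4}$ and its last vertex to $y_{6h}$.
\end{itemize}

In (G5), the first vertex is adjacent to both hubs of the value gap of $x_h$, and the last vertex to both hubs of the value gap of $\overline{x_h}$. The graph $G_\varphi$ has $O(N(N+M))$ vertices.

\begin{lemma}\label{lem:inclass}
The graph $G_\varphi$ is $\{\isk,\text{diamond},\text{prism},K_{3,3}\}$-free.
\end{lemma}

\begin{proof}
Conditions (L1)--(L3) hold by construction. Deleting the hubs leaves a triangle-free graph. The neighbors of a hub $y_k$ all lie on strands, and there are no edges between distinct strands. On one strand, $y_k$ is adjacent to the two ends of its bridge, or to one end of the strand, or to nothing. So $G_\varphi$ is diamond-free by Lemma~\ref{lem:diamond}.

Consider a window $W=G_\varphi[i,j]$. Let $\ell=y_i$ if $i\ge1$, and $\ell=p$ if $i=0$. Let $r=y_j$ if $j\le m$, and $r=q$ if $j=m+1$. Since gluing along an edge preserves series-parallel graphs, it suffices to show that $W[K\cup\{\ell,r\}]+\ell r$ is series-parallel for each component $K$ of $W-\{\ell,r\}$.

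If $K$ meets a strand from (G2)--(G5), then $K$ is a subpath of that strand. Only its first vertex can be adjacent to $\ell$, and only its last vertex to $r$. The graph in question is then a subgraph of a cycle.

Otherwise $K$ lies in a clamp, by symmetry the one at $y_1$, and we apply Lemma~\ref{lem:clampwindow}. In case (i) we obtain the path $w\ell r$ together with four paths from $w$ to $r$. In case (ii) we obtain a cycle. In case (iii), $K$ has no neighbor $r$, and we obtain the graph described there with a pendant path attached at $z$. All these graphs are series-parallel. Hence $G_\varphi\in\C$ by Lemma~\ref{lem:window}.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G_\varphi$ is $3$-colorable, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $c$ be a proper $3$-coloring with $c(p)=0$. When the hubs of a strand avoid color $0$ and its first vertex is joined to $p$, the word of the strand starts with $\tR$.

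\begin{claim}\label{cl:hubs}
No hub has color $0$, and $c(q)=0$.
\end{claim}

By Lemma~\ref{lem:clamp}, $c(y_1)=c(w)\ne0$. Let $2\le j\le m$ and suppose that $y_1,\dots,y_{j-1}$ avoid color $0$. By Lemma~\ref{lem:word}, the strand (G2) for $j$ has the word $\tR\cdots\tR$. Its last vertex has color $0$, so $c(y_j)\ne0$. By induction, no hub has color $0$.

The strand (G3) now has the word $\tR\cdots\tR\tL$, so $q$ has a neighbor of color $3-c(y_m)$. Its neighbor $w'$ has color $c(y_m)$ by the mirror image of Lemma~\ref{lem:clamp}. Hence $c(q)=0$, and Claim~\ref{cl:hubs} follows.

\medskip
Call a literal \emph{active} if its value gap is a switch.

\begin{claim}\label{cl:consistent}
For each $h$, at most one of $x_h$ and $\overline{x_h}$ is active.
\end{claim}

By Lemma~\ref{lem:word}, the strand (G5) for $x_h$ has the word $\tL\tR\tL$ or $\tR\tL\tR$. If $x_h$ is active, then the first vertex is adjacent to hubs of colors $1$ and $2$. It therefore has color $0$, and the word starts with $\tL$. Similarly, if $\overline{x_h}$ is active, then the word ends with $\tR$. These cannot both happen, which gives Claim~\ref{cl:consistent}.

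\begin{claim}\label{cl:clause}
Every clause has an active literal.
\end{claim}

Suppose that the clause $C$ has none, and consider the word of its strand. Assume that position $3k-2$ holds $\tR$, as it does for $k=1$. If $\lambda_k\notin C$, then the three gaps owned by $\lambda_k$ are loose, so positions $3k-2,\dots,3k+1$ read $\tR\tR\tR\tR$. If $\lambda_k\in C$, then these gaps are tight, loose and tight, and the loose one is not a switch. By Lemma~\ref{lem:word}, the four positions read $\tR\tL\tL\tR$. In both cases position $3k+1$ holds $\tR$. By induction, position $m$ holds $\tR$. So the last vertex has color $0$, as does its neighbor $q$. This contradiction gives Claim~\ref{cl:clause}.

\medskip
By Claim~\ref{cl:consistent}, some assignment makes all active literals true. By Claim~\ref{cl:clause}, it satisfies $\varphi$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $G_\varphi$ is $3$-colorable.
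\end{lemma}

\begin{proof}
Fix a satisfying assignment. Color the hubs with $1$ and $2$ so that the switches are exactly the value gaps of the true literals. Put $c(p)=c(q)=0$, $c(w)=c(y_1)$ and $c(w')=c(y_m)$. Gaps $1$ and $m-1$ are not value gaps, so the coloring extends to both clamps by Lemma~\ref{lem:clamp}. It remains to choose words for the other strands that agree with Lemma~\ref{lem:word} and respect the edges at their ends.

For each strand (G2), use $\tR\cdots\tR$. Its first vertex avoids the color of $p$, and its last vertex has color $0$, unlike $y_j$. For the strand (G3), use $\tR\cdots\tR\tL$. Both its ends avoid color $0$.

For the strand (G4) of a clause $C$, choose a true literal $\lambda_t\in C$. For $1\le k\le 2N$, fill positions $3k-2,\dots,3k+1$ as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
 & $k<t$ & $k=t$ & $k>t$\\ \hline
$\lambda_k\notin C$ & $\tR\tR\tR\tR$ & & $\tL\tL\tL\tL$\\
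$\lambda_k\in C$ & $\tR\tL\tL\tR$ & $\tR\tL\tR\tL$ & $\tL\tR\tR\tL$
\end{tabular}
\end{center}
Consecutive blocks agree in their common position. No tight gap of this strand is a switch. The pair $\tL\tR$ occurs at a loose gap only at the value gap of $\lambda_t$, which is a switch. So the word satisfies Lemma~\ref{lem:word}. It starts with $\tR$ and ends with $\tL$, and hence both ends avoid color $0$.

For the strand (G5) of $x_h$, use $\tL\tR\tL$ if $x_h$ is true and $\tR\tL\tR$ otherwise. Neither of its tight gaps is a switch, so both words are allowed. The end at the value gap of the true literal has color $0$. The other end lies at a gap whose two hubs have the same color, and it differs from that color. The coloring is therefore proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP, and $G_\varphi$ can be built in polynomial time. Lemmas~\ref{lem:inclass}, \ref{lem:sound} and~\ref{lem:complete} give NP-completeness. Under ETH, $3$-SAT cannot be solved in time $2^{o(N+M)}$ \cite{IPZ}. Since $G_\varphi$ has $O((N+M)^2)$ vertices, the second assertion follows.
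\end{proof}

\section{A coloring algorithm for $\C$}\label{sec:alg}

We finish with the matching upper bound. An \emph{induced minor} is obtained by deleting vertices and contracting edges. We need three known results.

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{thm:KO}
For every graph $H$ and every $s$, there is $d$ such that every graph of average degree at least $d$ has a $K_{s,s}$ subgraph or contains a subdivision of $H$.
\end{theorem}

\begin{theorem}[Aboulker et al.\ \cite{AAKST}]\label{thm:wall}
For every $k$, there is $h$ such that every graph with the $h\times h$ grid as an induced minor contains a subdivision of the $k\times k$ wall, or the line graph of such a subdivision.
\end{theorem}

\begin{theorem}[Korhonen and Lokshtanov \cite{KL}]\label{thm:KL}
Fix a graph $H$. Every graph with $n\ge2$ vertices and $e$ edges that has no $H$ induced minor has a set of $O(\sqrt{e+1})$ vertices whose deletion leaves components with at most $2n/3$ vertices.
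\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G\in\C$. As observed in \cite{LMT}, $G$ has no $K_{6,6}$ subgraph. Indeed, each side would be triangle-free, since $G$ has no $K_4$. Each side would then include a stable set of size three, giving an induced $K_{3,3}$. By Theorem~\ref{thm:KO}, graphs in $\C$ have bounded average degree.

A subdivision of a large wall is subcubic and not series-parallel, so it is not in $\C$ by Lemma~\ref{lem:subcubic}. It also has two vertices joined by three internally disjoint paths of length at least two, so its line graph contains a prism. By Theorem~\ref{thm:wall}, there is a fixed grid that is not an induced minor of any graph in $\C$.

Since $\C$ is hereditary, Theorem~\ref{thm:KL} applies to every induced subgraph of $G$. Each one with $n'$ vertices has a set of $O(\sqrt{n'})$ vertices whose deletion leaves components of order at most $2n'/3$. Removing these sets recursively gives a tree decomposition of width
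\[
\sum_{i\ge0}O\Bigl(\sqrt{(2/3)^i\,n}\Bigr)=O(\sqrt n).
\]
For graphs of treewidth $k$, a decomposition of width $O(k)$ can be found, and $3$-colorability decided, in time $2^{O(k)}n^{O(1)}$ \cite[Chapter 7]{Cygan}. This gives the stated running time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAKST} P. Aboulker, I. Adler, E. J. Kim, N. L. D. Sintiari and N. Trotignon, On the tree-width of even-hole-free graphs, \emph{European J. Combin.} \textbf{98} (2021) 103394.

\bibitem{BC} \'E. Bonnet and Y. Chang, Max Independent Set remains NP-hard when excluding a planar induced minor (and more), arXiv:2609.11285.

\bibitem{Chen20} G. Chen, Y. Chen, Q. Cui, X. Feng and Q. Liu, The chromatic number of graphs with no induced subdivision of $K_4$, \emph{Graphs Combin.} \textbf{36} (2020) 719--728.

\bibitem{Chen21} G. Chen, Y. Chen, Q. Cui, X. Feng and Q. Liu, The chromatic number of $\{\isk,\text{diamond},\text{bowtie}\}$-free graphs, \emph{J. Graph Theory} \textbf{96} (2021) 554--577.

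\bibitem{CLSSTV} M. Chudnovsky, C.-H. Liu, O. Schaudt, S. Spirkl, N. Trotignon and K. Vu\v{s}kovi\'c, Triangle-free graphs that do not contain an induced subdivision of $K_4$ are $3$-colorable, \emph{J. Graph Theory} \textbf{92} (2019) 67--95.

\bibitem{CL} Q. Cui and K. Lan, The chromatic number of $\{\isk,\text{diamond}\}$-free graphs, arXiv:2610.32404.

\bibitem{Cygan} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{CMPR} J. Czy\.zewska, T. Masa\v{r}\'ik, M. Pilipczuk and P. Rz\k{a}\.zewski, What remains of the planar induced minor conjectures?, arXiv:2611.09627.

\bibitem{Davies} J. Davies, contribution to the report of the Graph Theory workshop, \emph{Oberwolfach Reports} \textbf{19} (2022).

\bibitem{Holyer} I. Holyer, The NP-completeness of edge-coloring, \emph{SIAM J. Comput.} \textbf{10} (1981) 718--720.

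\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity?, \emph{J. Comput. System Sci.} \textbf{63} (2001) 512--530.

\bibitem{Karp} R. M. Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{KL} T. Korhonen and D. Lokshtanov, Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results, in \emph{Proceedings of SODA 2024}.

\bibitem{KO} D. K\"uhn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, \emph{Combinatorica} \textbf{24} (2004) 287--304.

\bibitem{Le} N. K. Le, Chromatic number of $\isk$-free graphs, \emph{Graphs Combin.} \textbf{33} (2017) 1635--1646.

\bibitem{LMT} B. L\'ev\^eque, F. Maffray and N. Trotignon, On graphs with no induced subdivision of $K_4$, \emph{J. Combin. Theory Ser. B} \textbf{102} (2012) 924--947.

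\bibitem{LSW} F. Liu, S. Sun and Y. Wang, On the structures of \{diamond, bowtie\}-free graphs that do not contain an induced subdivision of $K_4$, arXiv:2603.17645.

\bibitem{MPT} M. Milani\v{c}, I. Penev and N. Trotignon, Stable sets in $\{\isk,\text{wheel}\}$-free graphs, \emph{Algorithmica} \textbf{80} (2018) 415--447.

\bibitem{Pawlik} A. Pawlik, J. Kozik, T. Krawczyk, M. Laso\'n, P. Micek, W. T. Trotter and B. Walczak, Triangle-free intersection graphs of line segments with large chromatic number, \emph{J. Combin. Theory Ser. B} \textbf{105} (2014) 6--10.

\bibitem{Pohoata} A. C. Pohoata, \emph{Unavoidable induced subgraphs of large graphs}, Senior thesis, Princeton University, 2014.

\bibitem{Scott} A. D. Scott, Induced trees in graphs of large chromatic number, \emph{J. Graph Theory} \textbf{24} (1997) 297--311.

\end{thebibliography}
\end{document}
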